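\documentclass{siamltex}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{mathrsfs}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\mathop{\rm supp}}

\title{An Exact Density Criterion for Almost Global Stochastic Stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the probability that the solution of an It\^o equation fails
to converge to the origin equals the least mass by which a density can
violate a stationary Fokker-Planck inequality. This gives a necessary and
sufficient condition for almost global stability. The coefficients need
only be measurable and locally bounded, with solutions that exist and are
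unique in law; no growth, nondegeneracy or local stability is assumed. For
$C^2$ coefficients, smooth densities suffice. The sufficient condition of
[R.\ van Handel, {\em SIAM J. Control Optim.}, 45 (2006), pp.\ 1297--1313]
is a case in which the violation is zero. We determine exactly when the
violation can be made zero, and show by examples that the direct converse
of van Handel's theorem is false. The proofs rest on the superposition
principle for Fokker-Planck equations.
\end{abstract}

\begin{keywords}
stochastic stability, Lyapunov densities, converse theorems,
superposition principle
\end{keywords}

\begin{AMS}
60H10, 35Q84, 93D15, 93E15
\end{AMS}

\pagestyle{myheadings}
\thispagestyle{plain}
\markboth{AN EXACT DENSITY CRITERION}{AN EXACT DENSITY CRITERION}

\section{Introduction}

Most stability proofs for nonlinear systems rest on a Lyapunov function,
and for stochastic systems the corresponding theory goes back to
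Has'minski\u{\i} \cite{has} and Kushner \cite{kushner}. A global Lyapunov
function forces every trajectory to converge, so it cannot exist when even
a null set of initial states is caught by a saddle or thrown to infinity.
Rantzer \cite{rantzer} found a dual certificate, a density, that tolerates
such exceptional sets. Van Handel \cite{vh} carried the idea over to It\^o
equations
\begin{equation}\label{eq:sde}
 dx_t=X_0(x_t)\,dt+\sum_{k=1}^m X_k(x_t)\,dW^k_t .
\end{equation}
The origin is called {\em almost globally stable} if $x_t\to0$ a.s.\ for
Lebesgue-almost every initial state. Let $\LL^*$ be the Fokker-Planck
operator of (\ref{eq:sde}). The main theorem of \cite{vh} establishes
almost global stability when the $X_k$ are globally Lipschitz, of class
$C^{2,\alpha}$ and zero at the origin, and some nonnegative
$D\in C^2(\R^n\setminus\{0\})$, integrable at infinity, satisfies
$\LL^*D<0$ a.e.

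In this paper we ask which of these assumptions are needed, and whether
densities can detect every almost globally stable system. Our main result
answers both questions through an identity. If the initial state has
probability density $g$ and the coefficients are $C^2$, then
\begin{equation}\label{eq:intro}
 \PP[x_t\not\to0]=\inf_D\int\bigl(g+\LL^*D\bigr)^+\,dx ,
\end{equation}
where $D$ runs over the smooth nonnegative functions on
$\R^n\setminus\{0\}$ with bounded support. Taking $g>0$, the origin is
almost globally stable if and only if the infimum is zero. When $D$ is
allowed to be a measure, the identity holds for every initial law and every
well-posed equation with locally bounded coefficients. Unbounded supports
are allowed under a condition at infinity that we call tameness. In
particular, van Handel's theorem holds without its smoothness and Lipschitz
assumptions, and we show that tameness is the weakest condition at infinity
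under which it holds.

One might hope for the simpler statement that almost global stability is
equivalent to the existence of one tame $D$ with $\LL^*D<0$. We prove this,
with $D$ smooth, under H\"ormander's condition, and we disprove it in
general. A linear system that is exponentially stable in mean square may
have no locally bounded $D$, and a smooth, globally Lipschitz, almost
globally stable system may have no $D$ even among measures. A single tame
$D$ exists precisely when the system is almost globally stable and, from
almost every initial state, spends finite mean time in each compact set
away from the origin.

Work on densities after \cite{rantzer} has been mostly deterministic.
Converse theorems under local stability are given in
\cite{rantzer2,monzon,rajaram}, and Angeli \cite{angeli} discusses
obstructions to smooth densities. Karabacak, Wisniewski and Leth \cite{kwl}
replace growth conditions by forward completeness. Masubuchi and Kikuchi
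\cite{mk} treat time-varying systems, with converse results. Lorenzetti and
Weiss \cite{lw} characterize almost global attractivity, up to finite
escape, by strong stability of Perron-Frobenius semigroups. For stochastic
systems, transfer operator criteria appear in \cite{vaidya,vtc}, in
settings that include local stability assumptions. We have not found
(\ref{eq:intro}), or an exact criterion of this generality, in the
literature.

Our method differs from that of \cite{vh}, which uses stochastic flows of
diffeomorphisms. We use the superposition principle of Figalli
\cite{figalli} and Trevisan \cite{trevisan}. Reading a density as the
occupation measure of a stopped process is an old idea: it underlies Rost's
embedding theorem \cite{rost} and the linear programming approach to
stochastic control \cite{ks}; see \cite{mths} for probabilities of reaching
a set. Lemma \ref{lem:key} is a local statement of this kind. Here it is
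applied to an event at infinite time, for which the occupation measure need
not even be locally finite.

After fixing notation in \S\ref{sec:not}, we collect the results quoted
from the literature in \S\ref{sec:mp}. The identity is proved in
\S\ref{sec:main}, and single densities are studied in \S\ref{sec:further}.
The counterexamples are in \S\ref{sec:ex}. In \S\ref{sec:control} we deduce
an exact convex formulation of feedback stabilization.

\section{Notation}\label{sec:not}

We write $S=\R^n\setminus\{0\}$, $r^\pm=\max(\pm r,0)$, and $\mu$ for
Lebesgue measure. A {\em measure} on $S$ is nonnegative, Borel, and finite
on compact subsets of $S$; it may have infinite mass near the origin. A
locally integrable function $D\ge0$ is identified with the measure
$D\,d\mu$. It has {\em bounded support} if it vanishes outside some ball.
We put
$$
 a=\sum_{k=1}^mX_kX_k^T,\qquad
 \LL=\frac12\sum_{i,j}a^{ij}\partial_i\partial_j+\sum_iX_0^i\partial_i .
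$$
For a measure $D$, $\LL^*D$ is the distribution
$\varphi\mapsto\int\LL\varphi\,dD$ on $S$. Given a finite measure $\nu$,
the {\em defect} of $D$ is
$$
 \Delta(\nu,D)=\sup\left\{\int\varphi\,d\nu+\int\LL\varphi\,dD:\
 \varphi\in C_c^2(S),\ 0\le\varphi\le1\right\}.
$$
Thus $\Delta(\nu,D)=0$ if and only if $\LL^*D\le-\nu$. If the defect is
finite, then $\nu+\LL^*D$ has order zero: test it on $(\chi\pm\varphi)/2$,
where $|\varphi|\le1$ and $\chi$ is a cutoff equal to one on
$\supp\varphi$. It is then a signed Radon measure whose positive part has
mass $\Delta(\nu,D)$. When $\nu=g$ and $\LL^*D$ are functions,
$\Delta(g,D)=\int(g+\LL^*D)^+dx$.

\section{Martingale problems}\label{sec:mp}

Let $S\cup\{\dagger\}$ be the one-point compactification of $S$, and extend
functions on $S$ by zero at $\dagger$. A {\em solution} of (\ref{eq:sde})
is a continuous process in $S\cup\{\dagger\}$, absorbed at $\dagger$ at a
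time $\zeta\le\infty$, such that
$\varphi(x_t)-\int_0^t\LL\varphi(x_s)\,ds$ is a martingale for all
$\varphi\in C_c^2(S)$. Our standing assumption is the following.

\medskip
\noindent{\bf(H)}\ {\em The $X_k$ are Borel and locally bounded on $S$, and
from each $x\in S$ there is a solution, whose law $\PP_x$ is unique.}
\medskip

This holds if the $X_k$ are locally Lipschitz on $S$. It also holds for any
locally bounded Borel drift if $a$ is continuous and positive definite on
$S$. We use the standard consequences of (H) \cite[Chs.\ 6, 10]{sv},
\cite[Ch.\ 4]{ek}. The family $\PP_x$ is Borel and strong Markov, and every
solution with initial law $\nu$ has law $\PP_\nu=\int\PP_x\,\nu(dx)$. A
process that solves the martingale problem up to a bounded stopping time
can be continued, on a larger probability space, to a solution.

We are interested in the event
$$
 \CC=\{x_t\to0\mbox{ in }\R^n\mbox{ as }t\uparrow\zeta\}.
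$$
Almost global stability means that $\PP_x(\CC)=1$ for $\mu$-a.e.\ $x$. If
the $X_k$ are locally Lipschitz on $\R^n$ and vanish at the origin, then
the origin is not reached in finite time. In that case $\CC$ is the event
that the solution does not explode and tends to zero as $t\to\infty$.

We need two further results.

\begin{theorem}[{\cite[Thm.\ 2.6]{figalli}, \cite[Thm.\ 2.5]{trevisan}}]
\label{thm:sp}
Let $\mathscr{B}$ be a possibly degenerate diffusion operator on $\R^d$
with bounded Borel coefficients. Let $(\pi_t)_{0\le t\le L}$ be a weakly
continuous family of finite measures of equal mass such that
$$
 \int\psi\,d\pi_t=\int\psi\,d\pi_0+
 \int_0^t\!\int\mathscr{B}\psi\,d\pi_s\,ds,\qquad\psi\in C_c^2(\R^d).
$$
Then there is a measure on $C([0,L],\R^d)$ that solves the martingale
problem for $\mathscr{B}$ and has time marginals $\pi_t$.
\end{theorem}

\begin{theorem}[{\cite[Thm.\ 8.2.5]{ek}}]\label{thm:core}
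Consider a diffusion operator on $\R^n$ whose drift is Lipschitz and whose
diffusion matrix is $C^2$ with bounded second derivatives. Its closure from
the domain $C_c^\infty(\R^n)$ generates a Feller semigroup on $C_0(\R^n)$.
\end{theorem}

\section{The main result}\label{sec:main}

The sign of $\LL^*D$ alone does not distinguish convergence to the origin
from escape to infinity. The following condition, in the spirit of
nonexplosion tests \cite{has,gt}, makes the distinction.

\begin{definition}
A measure $D$ is {\em tame} if there is $V\in C^2(\R^n,\R_+)$ with
$V(x)\to\infty$ as $|x|\to\infty$ and $\int_{|x|>1}(\LL V)^+\,dD<\infty$.
\end{definition}

Every measure with bounded support is tame.

\begin{theorem}\label{thm:main}
Assume {\rm(H)}. For every probability measure $\nu$ on $S$,
\begin{equation}\label{eq:main}
 \PP_\nu(\CC^c)=\inf_{D\ {\rm tame}}\Delta(\nu,D),
\end{equation}
and the infimum may be restricted to measures with bounded support. If
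$X_0\in C^1(S)$, $X_1,\ldots,X_m\in C^2(S)$ and $\nu$ has a density, it may
be restricted to functions $D\in C^\infty(S,\R_+)$ with bounded support.

In particular, if $g$ is any a.e.\ positive probability density, the origin
is almost globally stable if and only if the infimum vanishes for $\nu=g$.
\end{theorem}

Call a measure $D$ a {\em Lyapunov density} if $\LL^*D\le-g$ for some
locally integrable $g$ that is positive a.e. By decreasing $g$ and
rescaling $D$ we may always take $g$ to be a probability density.

\begin{corollary}\label{cor:direct}
Assume {\rm(H)}. If there is a tame Lyapunov density, the origin is almost
globally stable. A measure $D$ is tame whenever
\begin{equation}\label{eq:log}
 \int_{|x|>1}
 \frac{\bigl(2x\cdot X_0(x)+\sum_{k\ge1}|X_k(x)|^2\bigr)^+}{|x|^2}\,D(dx)
 <\infty .
\end{equation}
\end{corollary}

Indeed, a Lyapunov density has defect zero, and (\ref{eq:log}) gives
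tameness with $V=\log|x|$ for large $|x|$. For globally Lipschitz
coefficients the weight in (\ref{eq:log}) is bounded, and we recover
\cite[Thm.\ 5.1]{vh}. The extensions \cite[Thm.\ 6.1, Cor.\ 6.2]{vh} are
recovered in the same way. Without noise, (\ref{eq:log}) is implied by
Rantzer's condition that $D|X_0|/|x|$ be integrable at infinity.

The proof of Theorem \ref{thm:main} uses three lemmas. The first compares
the process with an arbitrary measure.

\begin{lemma}\label{lem:key}
Assume {\rm(H)}. For every finite measure $\nu$, measure $D$ and Borel
function $f\ge0$,
\begin{equation}\label{eq:key}
 \EE_\nu\left[1\wedge\int_0^\zeta f(x_t)\,dt\right]
 \le\Delta(\nu,D)+\int f\,dD .
\end{equation}
\end{lemma}

\begin{proof}
We may assume that the defect is finite. Then $\LL^*D=\kappa-\lambda$,
where $\kappa=(\nu+\LL^*D)^+$ has mass $\Delta(\nu,D)$ and
$\lambda=\nu+(\nu+\LL^*D)^-\ge\nu$. We regard $D$ as a steady population
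that is fed by $\lambda$ and drained by $\kappa$. To follow individual
particles we add a coordinate $z$ along which they arrive and depart.

{\em Step 1.} Fix $0<H<L$. On $S\times\R$ define
$\mathscr{A}=\one_{z=0}\,\LL+\one_{z\ne0}\,\partial_z$ and
$$
 \pi_t=\lambda\otimes dz|_{(t-L,0)}+D\otimes\delta_0+
 \kappa\otimes dz|_{(0,t)},\qquad0\le t\le L .
$$
Let $\phi\in C^2(S\times\R)$ vanish for $x$ outside a compact subset of
$S$. Since $\LL^*D=\kappa-\lambda$, the terms at $z=0$ cancel in
$\int\mathscr{A}\phi\,d\pi_t$, and
\begin{equation}\label{eq:fp}
 \int\mathscr{A}\phi\,d\pi_t=
 \int\phi(x,t)\,\kappa(dx)-\int\phi(x,t-L)\,\lambda(dx)
 =\frac{d}{dt}\int\phi\,d\pi_t .
\end{equation}

{\em Step 2.} We localize so that Theorem \ref{thm:sp} applies. Let $O$ be
open with compact closure in $S$. Take $\chi_0\in C_c^\infty(S,[0,1])$
equal to one near $\overline O$, and put $\chi=\chi_0^3$. The first and
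second derivatives of $\chi$ vanish wherever $\chi$ does. The map
$$
 \Psi(x,z)=\chi(x)\,(x,z,1)\in\R^{n+2}
$$
is injective on $G=\{\chi>0\}\times[-L,L]$, with continuous inverse. By the
chain rule, the formula
$(\mathscr{B}\psi)\circ\Psi=\mathscr{A}(\psi\circ\Psi)$ defines a diffusion
operator on $\Psi(G)$ with bounded Borel coefficients. Set
$\mathscr{B}=0$ elsewhere. Choose $M>\sup_t\pi_t(G)$ and let
$$
 \bar\pi_t=\Psi_*(\pi_t|_G)+(M-\pi_t(G))\,\delta_0 .
$$
Applying (\ref{eq:fp}) to $\phi=\psi\circ\Psi-\psi(0)$ shows that
$\mathscr{B}$ and $\bar\pi_t$ satisfy the hypotheses of Theorem
\ref{thm:sp}. Let $\QQ$ be the resulting measure on paths $Z$, with the
right-continuous canonical filtration. Almost every path stays in the
compact set $\Psi(G)\cup\{0\}$. When $Z_t\ne0$ we write
$Z_t=\Psi(y_t,z_t)$.

{\em Step 3.} Consider the paths with $y_0\in O$ and $z_0<0$, and put
$s=-z_0$. On these paths $(y_0,s)$ has distribution
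$\lambda|_O\otimes ds|_{(0,L)}$. Until $y$ leaves $O$ we have $Z=(y,z,1)$,
and $(y,z)$ solves the martingale problem for $\mathscr{A}$. Hence
$z_t=z_0+\int_0^t\one_{z_r\ne0}\,dr$, and $y$ is constant on every interval
on which $z\ne0$. So $y$ waits at $y_0$ until time $s$, moves with
generator $\LL$ while $z=0$, and is frozen for good once $z$ becomes
positive.

Define
$$
 d\QQ'=\frac{1}{L-H}\,\one_{\{y_0\in O,\ 0<s<L-H\}}\,
 \frac{d\nu}{d\lambda}(y_0)\,d\QQ .
$$
Then $\QQ'\le\QQ/(L-H)$, and $y_0$ has distribution $\nu|_O$ under $\QQ'$.
Let $T$ be the minimum of $H$ and the infimum of those $t\ge0$ for which
$z_{s+t}>0$ or $y_{s+t}\notin O$. Both $s$ and the weight defining $\QQ'$
are known at time zero. Therefore, under $\QQ'$, the process
$t\mapsto y_{s+t}$ solves the martingale problem for $\LL$ up to the
stopping time $T$. Continue it to a solution $x_t$, which has law
$\PP_{\nu|_O}$, and let $\tau_O$ be its exit time from $O$.

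{\em Step 4.} If $T<\tau_O\wedge H$, then $z$ becomes positive while
$y\in O$ and before time $L$. In that case
$(y_L,z_L)\in O\times(0,\infty)$. Consequently
$$
 \QQ'(T<\tau_O\wedge H)\le\frac{\pi_L(O\times(0,\infty))}{L-H}
 \le\frac{L}{L-H}\,\kappa(S).
$$
Since $z=0$ on $[s,s+T]$, we also have
$$
 \int\!\!\int_0^Tf(x_t)\,dt\,d\QQ'\le
 \frac{1}{L-H}\int_0^L\!\!\int_{\{z=0\}}f\,d\pi_t\,dt
 =\frac{L}{L-H}\int f\,dD .
$$
Adding these bounds gives
$$
 \EE_{\nu|_O}\left[1\wedge\int_0^{\tau_O\wedge H}f(x_t)\,dt\right]
 \le\frac{L}{L-H}\left(\kappa(S)+\int f\,dD\right).
$$
Let $L\to\infty$, then $H\to\infty$ and $O\uparrow S$.
\qquad\end{proof}

The second lemma turns a finite occupation integral into convergence.

\begin{lemma}\label{lem:conv}
Assume {\rm(H)} and let $D$ be a measure. There is a Borel function
$f\ge0$ with $\int f\,dD<\infty$ such that, for any initial law, $|x_t|$
tends to $0$ or to $\infty$ a.s.\ on the event
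$\{\int_0^\zeta f(x_t)\,dt<\infty\}$. If $D$ is tame, $f$ can be chosen so
that $x_t\to0$ a.s.\ on this event.
\end{lemma}

\begin{proof}
Let $U\in C^2(S,\R_+)$. On $[0,\zeta)$ we have
$U(x_t)=U(x_0)+\int_0^t\LL U(x_s)\,ds+N_t$ with $N$ a continuous local
martingale. On the event $\int_0^\zeta(\LL U)^+(x_t)\,dt<\infty$, $N$ is
bounded below and therefore converges. Since $U\ge0$, the integral of
$(\LL U)^-$ is then finite too. So $U(x_t)$ has a finite limit as
$t\uparrow\zeta$, a.s.\ on this event.

Choose $\phi\in C^\infty(S)$ with $\phi>0$ and
$\int(\phi+|\LL\phi|)\,dD<\infty$; a locally finite sum of bump functions
with small coefficients will do. Put $f=\phi+|\LL\phi|$, and suppose that
$\int_0^\zeta f(x_t)\,dt<\infty$. If $\zeta=\infty$, then $\phi(x_t)$
converges and is integrable in $t$, so it tends to zero. Thus $x_t$
eventually leaves every compact subset of $S$. If $\zeta<\infty$, this
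holds by definition. By continuity, $|x_t|$ tends to $0$ or to $\infty$.

If $D$ is tame, modify $V$ to vanish near the origin, so that
$\int_S(\LL V)^+dD<\infty$, and add $(\LL V)^+$ to $f$. Then $V(x_t)$ has a
finite limit, which excludes $|x_t|\to\infty$.
\qquad\end{proof}

The third lemma produces smooth densities. For $\chi\in C_c^\infty(S)$, the
{\em $\chi$-equation} is (\ref{eq:sde}) with coefficients $\chi^2X_0$ and
$\chi X_k$, $k\ge1$. Its generator is $\LL_\chi=\chi^2\LL$, and
$\LL_\chi^*w=\LL^*(\chi^2w)$.

\begin{lemma}\label{lem:smooth}
Let $X_0\in C^1(S)$ and $X_1,\ldots,X_m\in C^2(S)$. If a solution of the
$\chi$-equation has initial density $g$, then it has a density $Q_tg$ at
time $t$. For every $\eps>0$ there is $D\in C_c^\infty(S,\R_+)$, supported
in $\supp\chi$, with
$$
 \|g+\LL^*D-Q_tg\|_{L^1}<\eps .
$$
Moreover, $(Q_t\psi-\psi)/t\to\LL_\chi^*\psi$ in $L^1$ as $t\downarrow0$
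for $\psi\in C_c^\infty(\R^n)$.
\end{lemma}

\begin{proof}
Expanding the derivatives gives $\LL_\chi^*=\widehat\LL+c$. Here
$\widehat\LL$ is a diffusion operator with matrix $\chi^2a\in C_c^2$ and
drift in $C_c^1$, and $c=\LL^*(\chi^2)$ is continuous with compact support.
Theorem \ref{thm:core} applies to $\LL_\chi$ and to $\widehat\LL$. So the
closure of $\LL_\chi$ generates the transition semigroup $P_t$ of the
$\chi$-equation. By bounded perturbation, the closure of $\LL_\chi^*$
generates a positive semigroup $Q_t$ on $C_0(\R^n)$.

The ranges of both generators consist of functions that vanish off
$\supp\chi$. Hence $Q_t\psi=\psi$ off $\supp\chi$, and the identity
$\int(\LL_\chi^*w)v\,dx=\int w\,\LL_\chi v\,dx$ extends from $C_c^\infty$
to the two domains. Differentiating $\int Q_s\psi\,P_{t-s}\varphi\,dx$ in
$s$ gives $\int(Q_t\psi)\varphi\,dx=\int\psi\,P_t\varphi\,dx$ for
$\psi,\varphi\in C_c^\infty$. So $Q_t$ propagates densities and extends to
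a contraction of $L^1$. The last assertion holds uniformly on $\supp\chi$,
and hence in $L^1$.

By the contraction property, it suffices to construct $D$ for nonnegative
$g\in C_c^\infty$. The function $w=\int_0^tQ_sg\,ds\ge0$ lies in the domain
of the generator of $Q$, which maps it to $Q_tg-g$. Choose
$w_i\in C_c^\infty$ converging to $w$ in the graph norm, and let
$D_i=\chi^2(w_i+\|w_i-w\|_\infty)\ge0$. Then
$\LL^*D_i=\LL_\chi^*w_i+\|w_i-w\|_\infty\,c$ converges to $Q_tg-g$
uniformly. All these functions vanish off $\supp\chi$, so the convergence
also holds in $L^1$.
\qquad\end{proof}

{\em Proof of Theorem \ref{thm:main}}.
Let $D$ be tame and take $f$ from Lemma \ref{lem:conv}. Applying Lemma
\ref{lem:key} to $\delta f$, $\delta>0$, we obtain
\begin{equation}\label{eq:inf}
 \PP_\nu(\CC^c)\le
 \PP_\nu\left[\int_0^\zeta f(x_t)\,dt=\infty\right]
 \le\Delta(\nu,D)+\delta\int f\,dD .
\end{equation}
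Letting $\delta\to0$ gives $\PP_\nu(\CC^c)\le\Delta(\nu,D)$.

For the opposite inequality, fix $\eps>0$. On $\CC$ the path is bounded,
and the time $\ell_j$ that it spends in $\{|x|\ge1/j\}$ is finite for each
$j\ge1$. Choose $R$ and $0<c_j\le2^{-j}$ such that
$$
 \PP_\nu\Bigl[\CC,\ \sup_{t<\zeta}|x_t|\ge R\Bigr]<\eps,\qquad
 \PP_\nu[\CC,\ c_j\ell_j\ge2^{-j}]<\eps2^{-j}.
$$
Put $h=\sum_jc_j\one_{|x|\ge1/j}$. Let $T$ be the first $t<\zeta$ at which
$|x_t|\ge R$ or $\int_0^th(x_s)\,ds\ge1$, with $T=\infty$ if there is none.
Then $\PP_\nu[\CC,\,T<\infty]\le2\eps$. Define
$$
 D(A)=\EE_\nu\int_0^{T\wedge\zeta}\one_A(x_t)\,dt .
$$
Since $\int h\,dD\le1$, $D$ is finite on compact subsets of $S$, and it is
supported in $\{|x|\le R\}$. Let $\varphi\in C_c^2(S)$ with
$0\le\varphi\le1$. On $\CC\cap\{T=\infty\}$ we have
$\varphi(x_{t\wedge T})\to0$. By optional stopping and Fatou's lemma,
$$
 \int\varphi\,d\nu+\int\LL\varphi\,dD
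 =\lim_{t\to\infty}\EE_\nu\,\varphi(x_{t\wedge T})
 \le\PP_\nu(\CC^c)+2\eps .
$$
This proves (\ref{eq:main}), with bounded supports.

Now let the coefficients have the stated regularity and let $\nu=g$. We may
assume that $\zeta=\infty$. To see this, replace $\LL$ by $\gamma^2\LL$,
where $\gamma\in C^\infty(S)$ is positive and
$\gamma^2|X_0|+\gamma\sum_{k\ge1}|X_k|\le|x|$. Then $\log|x_t|$ has bounded
drift and diffusion coefficients. This time change does not affect the
probability of $\CC$, and $(\gamma^2\LL)^*D=\LL^*(\gamma^2D)$.

Keep $R$ as above and put $r_j=2^{-j}R$. On $\CC$ we have
$\sup_{s\ge t}|x_s|\to0$, and $|x_t|$ has a positive minimum on every
compact time interval. We can therefore choose times
$0=t_0<t_1<\cdots\to\infty$, and then radii $0<\rho_j<r_j$, such that the
event
$$
 E=\{\rho_j\le|x_t|\le r_j\mbox{ for all }t\in[t_j,t_{j+1}]
 \mbox{ and all }j\ge0\}
$$
satisfies $\PP_\nu(E^c)\le\PP_\nu(\CC^c)+3\eps$. Let
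$\chi_j\in C_c^\infty(S)$ equal one near $\{\rho_j\le|x|\le r_j\}$ and be
supported in $\{|x|<2r_j\}$. Let $y_t$ start from $x_0$ and solve the
$\chi_j$-equation on $[t_j,t_{j+1}]$, driven by the same Wiener process as
$x_t$. By pathwise uniqueness, $y=x$ a.s.\ on $E$.

By Lemma \ref{lem:smooth}, $y_{t_j}$ has a density $g_j$, with $g_0=g$, and
there are $D_j\in C_c^\infty(S,\R_+)$ supported in $\{|x|<2r_j\}$ with
$\|g_j+\LL^*D_j-g_{j+1}\|_{L^1}<\eps2^{-j-1}$. The sum $D=\sum_jD_j$ is
locally finite on $S$, so it is smooth, and it has bounded support. On
$\{|x|>2r_N\}$ only the terms with $j<N$ contribute, and there
$$
 g+\LL^*D=g_N+\sum_{j<N}(g_j+\LL^*D_j-g_{j+1}).
$$
Hence
$$
 \int_{|x|>2r_N}|g+\LL^*D|\,dx\le\PP_\nu[|y_{t_N}|>2r_N]+\eps
 \le\PP_\nu(E^c)+\eps .
$$
Letting $N\to\infty$ gives $\Delta(g,D)\le\PP_\nu(\CC^c)+4\eps$.

The final assertion follows from
$\PP_g(\CC^c)=\int\PP_x(\CC^c)\,g(x)\,dx$.
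\qquad\endproof

{\em Remark.} Uniqueness cannot be dropped from (H). On the line, let
$X_0(x)=-x$ for $x\ne1$ and $X_0(1)=0$, with no noise. Then $D=x^{-2}$ is a
tame Lyapunov density. Yet from every $x>1$ there is a solution that stops
forever at $1$.

\section{Further results}\label{sec:further}

We now determine when a single density certifies stability, and show that
the tameness assumption in Corollary \ref{cor:direct} cannot be weakened.
The relevant property of the process is that
\begin{equation}\label{eq:mean}
 \EE_x\int_0^\zeta\one_K(x_t)\,dt<\infty\quad
 \mbox{for every compact }K\subset S,\mbox{ for $\mu$-a.e.\ }x .
\end{equation}

\begin{theorem}\label{thm:single}
Assume {\rm(H)}.
\begin{enumerate}
\item A Lyapunov density exists if and only if {\rm(\ref{eq:mean})} holds.
In that case $|x_t|$ tends a.s.\ to $0$ or to $\infty$, for $\mu$-a.e.\
initial state.
\item If $D\in L^1_{\rm loc}(S)$ is a Lyapunov density, then the origin is
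almost globally stable if and only if $D$ is tame.
\item A tame Lyapunov density exists if and only if the origin is almost
globally stable and {\rm(\ref{eq:mean})} holds.
\end{enumerate}
\end{theorem}

The function $V$ that witnesses tameness is obtained from Lemma
\ref{lem:key} by duality.

\begin{lemma}\label{lem:tame}
Assume {\rm(H)}. If $\PP_x(\CC)=1$ for $D$-a.e.\ $x$, then $D$ is tame.
\end{lemma}

\begin{proof}
Fix an integer $j\ge1$. Let $D'$ be the restriction of $D$ to $\{|x|>j\}$
and $\nu'$ its restriction to $\{j<|x|<j+1\}$. We claim that
\begin{equation}\label{eq:claim}
 \inf_\varphi\left\{\int(\LL\varphi)^-dD'+\int(1-\varphi)\,d\nu'\right\}=0,
\end{equation}
where $\varphi\in C_c^2(S)$ and $0\le\varphi\le1$. The first integral is
the maximum of $-\int\theta\,\LL\varphi\,dD'$ over the weak$^*$ compact
convex set $\{\theta\in L^\infty(D'):0\le\theta\le1\}$. The resulting
expression is affine in $\varphi$, and affine and weak$^*$ continuous in
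$\theta$. By the minimax theorem \cite{fan}, the infimum in
(\ref{eq:claim}) equals
$$
 \max_\theta\ \{\nu'(S)-\Delta(\nu',\theta D')\}.
$$
Apply Lemma \ref{lem:key} to $\nu'$, $\theta D'$ and
$f=N\one_{|x|\le j}$, for which $\int f\theta\,dD'=0$. Under $\PP_{\nu'}$
almost every path converges to the origin, and so spends positive time in
$\{0<|x|\le j\}$. Letting $N\to\infty$ gives
$\Delta(\nu',\theta D')\ge\nu'(S)$, which proves (\ref{eq:claim}).

Let $\eta\in C^\infty(\R^n,[0,1])$ vanish exactly on $\{|x|\le j\}$ and
equal one on $\{|x|\ge j+1\}$. For $\delta>0$ put
$$
 p=1-\varphi+\delta,\qquad V_j=\frac{p\,\eta}{p+\eta}.
$$
The function $(p,\eta)\mapsto p\eta/(p+\eta)$ is concave, so the chain rule
gives
$$
 \LL V_j\le-\frac{\eta^2}{(p+\eta)^2}\,\LL\varphi+
 \frac{p^2}{(p+\eta)^2}\,\LL\eta .
$$
Therefore
$$
 \int(\LL V_j)^+dD\le\int(\LL\varphi)^-dD'+
 \int\frac{p^2}{(p+\eta)^2}\,|\LL\eta|\,d\nu'.
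$$
Take $\varphi$ along a minimizing sequence for (\ref{eq:claim}) and let
$\delta\to0$. Then $p\to0$ in $L^1(\nu')$ while $\eta>0$ $\nu'$-a.e., so
both terms tend to zero, the second by dominated convergence. Fix $\varphi$
and $\delta$ so that $\int(\LL V_j)^+dD\le2^{-j}$.

Each $V_j\ge0$ vanishes on $\{|x|\le j\}$ and is at least $1/2$ outside a
compact set. Hence $V=\sum_jV_j$ is a locally finite sum that tends to
infinity, and $\int(\LL V)^+dD\le1$.
\qquad\end{proof}

{\em Proof of Theorem \ref{thm:single}}.
Suppose that $\LL^*D\le-g$, with $g$ an a.e.\ positive probability density.
Apply Lemma \ref{lem:key} to $\delta f$, divide by $\delta$, and let
$\delta\to0$. This gives
\begin{equation}\label{eq:dom}
 \EE_g\int_0^\zeta f(x_t)\,dt\le\int f\,dD\qquad
 \mbox{for all Borel }f\ge0 .
\end{equation}
Taking $f=\one_K$ along a compact exhaustion of $S$ yields (\ref{eq:mean}).
Taking $f$ from Lemma \ref{lem:conv} yields the dichotomy in part 1.

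Conversely, assume (\ref{eq:mean}). Let $u_j(x)$ be the mean time spent in
$\{1/j\le|y|\le j\}$ starting from $x$, and let $g_0$ be a Gaussian
density. Choose $N_j>0$ with $\int_{\{u_j>N_j\}}g_0\,dx\le2^{-j}$. By the
Borel-Cantelli lemma, $w=\sup_ju_j/N_j$ is finite a.e. Let $g$ be the
probability density proportional to $g_0/(1+w)$. Then
$\int u_jg\,dx<\infty$ for every $j$, so
\begin{equation}\label{eq:green}
 D(A)=\EE_g\int_0^\zeta\one_A(x_t)\,dt
\end{equation}
is finite on compact subsets of $S$. For $\varphi\in C_c^2(S)$ we have
$$
 \int\varphi g\,dx+\int\LL\varphi\,dD=\lim_{t\to\infty}\EE_g\varphi(x_t).
$$
The limit is zero because $\EE_g\varphi(x_t)$ is integrable in $t$. Thus
$\LL^*D=-g$, which proves part 1.

Part 2 follows from Corollary \ref{cor:direct} and Lemma \ref{lem:tame}.
For part 3 it remains to check that (\ref{eq:green}) is tame when the
origin is almost globally stable. By the Markov property,
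$$
 \int\PP_x(\CC^c)\,D(dx)=\int_0^\infty\PP_g[t<\zeta,\ \CC^c]\,dt=0,
$$
so Lemma \ref{lem:tame} applies.
\qquad\endproof

{\em Remark.} Suppose that a Lyapunov density is integrable on
$\{|x|>1\}$, as in \cite{vh}. By (\ref{eq:dom}), the solution spends a
finite time in that region. So from almost every initial state it a.s.\
either converges to the origin or explodes in finite time. The global
Lipschitz condition of \cite{vh} can thus be replaced by nonexplosion
alone. This is the stochastic counterpart of the result of \cite{kwl}.

In several familiar situations (\ref{eq:mean}) is automatic.

\begin{corollary}\label{cor:converse}
Let the $X_k$ be locally Lipschitz on $S$ and let the origin be almost
globally stable. A tame Lyapunov density exists in each of the following
cases.
\begin{enumerate}
\item There is no noise.
\item $\PP_x(\CC)=1$ for all $x\in S$, and the origin is stable in
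probability.
\item The $X_k$ are smooth on $S$, and the Lie algebra generated by
$X_1,\ldots,X_m$ and $X_0-\frac12\sum_{k\ge1}(X_k\cdot\nabla)X_k$ has full
rank at every point of $S$.
\end{enumerate}
In the third case the density can be taken smooth, with $\LL^*D<0$
everywhere on $S$.
\end{corollary}

\begin{proof}
We verify (\ref{eq:mean}). In case 1 it is immediate.

In case 2, let $K\subset\{|x|>r\}$ be compact, with $r>0$. Choose
$\delta\in(0,r)$ such that $\PP_x[\sup_t|x_t|\ge r]\le1/2$ for
$0<|x|\le\delta$. The probability of entering $\{|x|<\delta\}$ before time
$t$ is lower semicontinuous in the initial state and increases to one as
$t\to\infty$. By compactness, for some $t$ it exceeds $1/2$ throughout $K$.
So from any point of $K$, the total time spent in $K$ is at most $t$ with
probability at least $1/4$. By the strong Markov property, this time
exceeds $jt$ with probability at most $(3/4)^j$, from any initial state.

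In case 3, H\"ormander's theorem \cite{hormander} says that $\LL+c$ and
$\LL^*+c$ are hypoelliptic on $S$ for every smooth $c$. Take
$f\in C_c^\infty(S,\R_+)$ with $f\ge\one_K$, and let
$$
 u(x)=\EE_x\exp\left(-\int_0^\zeta f(x_t)\,dt\right).
$$
Almost global stability gives $u>0$ a.e.

We claim that $\LL u=fu$ in distributions. Let $\psi\in C_c^\infty(S)$, let
$\chi=1$ near $\supp\psi$, and use the notation of Lemma \ref{lem:smooth}
and its proof. Uniformly for $x\in\supp\psi$, the solution leaves
$\{\chi=1\}$ before time $t$ with probability $O(t^2)$. The Markov property
therefore gives $u=(1-tf)P_tu+o(t)$ uniformly on $\supp\psi$. Integrating
against $\psi$,
$$
 \int u\,(Q_t\psi-\psi)\,dx=t\int u\,Q_t(f\psi)\,dx+o(t).
$$
Dividing by $t$ and letting $t\to0$ proves the claim. Hence $u$ agrees
a.e.\ with a smooth function $\tilde u$ satisfying $0\le\tilde u\le1$ and
$\LL\tilde u=f\tilde u$.

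Suppose that $\tilde u(x)=0$. Under $\PP_x$, the nonnegative local
martingale $\tilde u(x_t)\exp(-\int_0^tf(x_s)\,ds)$ vanishes identically.
So the measure $\Gamma=\EE_x\int_0^\zeta e^{-t}\delta_{x_t}\,dt$ is carried
by the null set $\{\tilde u=0\}$. But $(1-\LL^*)\Gamma=\delta_x$, so
$\Gamma$ is smooth away from $x$. Thus $\Gamma$ is carried by $\{x\}$ and
the solution is constant. This forces all the $X_k$ to vanish at $x$,
contrary to the rank condition. Therefore $\tilde u>0$ on $S$.

It\^o's formula now gives $\EE_x\int_0^\zeta(f\tilde u)(x_t)\,dt\le1$ for
every $x$. So the mean time spent in $K$ is at most $1/\min_K\tilde u$. We
may then take $g$ Gaussian in (\ref{eq:green}), and the tame solution $D$
of $\LL^*D=-g$ is smooth by hypoellipticity.
\qquad\end{proof}

\section{Examples}\label{sec:ex}

~

{\em Example 1: fast growth.}
Identify $\R^2$ with $\mathbb{C}$ and consider, with a real Wiener process
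$W$,
$$
 dz_t=\bigl(z_t^2-2z_t+i\,\omega(|z_t|)\,z_t\bigr)\,dt+z_t\,dW_t,
$$
where $\omega$ is any real, locally Lipschitz function. The case $\omega=0$
is Example 1 of \cite{vh}, where $D=|z|^{-4}$ satisfies $\LL^*D=-3D$. The
rotation is divergence free and tangent to circles, so it changes neither
$\LL^*D$ nor the weight in (\ref{eq:log}), which is at most $2|z|$. By
Corollary \ref{cor:direct}, the origin is almost globally stable for every
$\omega$. For $\omega(r)=e^r$, this $D$ meets none of the growth and
integrability conditions of \cite{vh}.

{\em Example 2: no continuous density.}
The linear system
$$
 dx_t=-x_t\,dt+x_t\,dW_t,\qquad dy_t=-2y_t\,dt
$$
is exponentially stable, both a.s.\ and in mean square. We show that none
of its Lyapunov densities is bounded near the segment $[1,2]\times\{0\}$.
In particular, the hypotheses of \cite[Thm.\ 5.1]{vh} cannot be met.

Start from any point of $[1,2]^2$. Since
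$\log x_t=\log x_0-\frac32t+W_t$, there is $c>0$ such that
$\PP[1\le x_t\le2]\ge c\,t^{-1/2}e^{-9t/8}$ for $t\ge1$. Also
$0<y_t\le2e^{-2T}$ for $t\ge T$. Let $A_T=[1,2]\times(0,2e^{-2T}]$. Keeping
only these initial states and the times $t\in[T,T+1]$ in (\ref{eq:dom}), we
find that every Lyapunov density satisfies
$$
 D(A_T)\ge c'\,T^{-1/2}e^{-9T/8},\qquad T\ge1,
$$
for some $c'>0$. As $\mu(A_T)=2e^{-2T}$, the ratio $D(A_T)/\mu(A_T)$ is
unbounded.

An unbounded tame density exists by Corollary \ref{cor:converse}. An
explicit one is
$$
 D=\frac{|y|^{-3/4}}{x^2+y^2},\qquad
 \LL^*D=\Bigl(4w^2-3w-\frac32\Bigr)D\le-\frac12D,\qquad
 w=\frac{x^2}{x^2+y^2}.
$$
The identity holds in distributions on $S$, because $yD$ is absolutely
continuous across $y=0$. This $D$ is integrable at infinity, so
(\ref{eq:log}) holds.

{\em Example 3: no density at all.}
Let $B=W^1+iW^2$ and consider on $\mathbb{C}$ the equation
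$$
 dz_t=-|h(z_t)|^2z_t\,dt+h(z_t)\,z_t\,dB_t,\qquad
 h(z)=\frac{z-1}{1+|z|^2}.
$$
The coefficients are smooth, globally Lipschitz and zero at the origin. Let
$z_0\notin\{0,1\}$. By It\^o's formula,
$d\log z_t=h(z_t)\,dB_t-|h(z_t)|^2dt$. Hence
$$
 z_t=\xi_{A_t},\qquad\xi_s=z_0\,e^{\beta_s-s},\qquad
 A_t=\int_0^t|h(z_r)|^2\,dr,
$$
where $\beta$ is a planar Brownian motion.

Planar Brownian motion with constant drift does not hit points, so $\xi$
a.s.\ avoids $1$. Thus $|h(\xi_s)|$ is bounded below on compact time
intervals, which forces $A_\infty=\infty$. It follows that $z_t\to0$ a.s.\
from every initial state other than $1$. The same representation shows that
the origin is stable in probability.

On the other hand, for $K=\{|z-1|\le1/2\}$,
$$
 \EE\int_0^\infty\one_K(z_t)\,dt=
 \int_0^\infty\EE\left[\frac{\one_K(\xi_s)}{|h(\xi_s)|^2}\right]ds=\infty .
$$
Indeed, for $s>0$ the density of $\xi_s$ is bounded below on $K$, and
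$|z-1|^{-2}$ is not integrable there. By Theorem \ref{thm:single}, there is
no Lyapunov density, even among measures. For $\nu=g>0$ the infimum in
(\ref{eq:main}) is therefore zero but is not attained. The passage from a
single density to an infimum in Theorem \ref{thm:main} cannot be avoided.

\section{Application to control synthesis}\label{sec:control}

Replace the drift in (\ref{eq:sde}) by $X_0+uY$, where $u$ is a scalar
feedback. The density inequality is convex in the pair $(D,uD)$. This was
exploited in \cite{ppr,vh} to search for stabilizing feedbacks, with no
guarantee that the search could succeed. Theorem \ref{thm:main} gives a
convex problem whose value is exactly the optimal probability of failure.

Assume that $X_0,Y\in C^1(S)$ and $X_1,\ldots,X_m\in C^2(S)$. Fix a
probability density $g$ and a control bound $\bar u:S\to\R_+$. Let
$\mathcal{U}$ be the set of $u\in C^\infty(S)$ with $|u|\le\bar u$, and let
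$\PP^u$ be the closed-loop law. Let $\mathcal{K}$ be the convex cone of
pairs $(D,v)$ of smooth functions on $S$ with bounded supports, $D\ge0$ and
$|v|\le\bar uD$. We keep $\LL$ for the uncontrolled generator.

\begin{corollary}
Under these assumptions,
$$
 \inf_{u\in\mathcal{U}}\PP_g^u(\CC^c)=
 \inf_{(D,v)\in\mathcal{K}}
 \int\bigl(g+\LL^*D-\nabla\cdot(vY)\bigr)^+\,dx .
$$
\end{corollary}

\begin{proof}
For $u\in\mathcal{U}$, apply Theorem \ref{thm:main} to the closed loop and
put $v=uD$. This shows that the right side is at most the left side.

Conversely, let $(D,v)\in\mathcal{K}$ and $\eps>0$. Summing bump functions
with small coefficients, choose a smooth $D_0>0$ on $S$ that satisfies
(\ref{eq:log}) and $\|\LL^*D_0\|_{L^1}<\eps$. Then $u=v/(D+D_0)$ belongs to
$\mathcal{U}$ and has bounded support, so $D+D_0$ is tame for the closed
loop. Its defect is at most
$\int(g+\LL^*D-\nabla\cdot(vY))^+dx+\eps$. By Theorem \ref{thm:main}, this
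bounds $\PP_g^u(\CC^c)$.
\qquad\end{proof}

{\em Remark.} Every feasible pair thus yields a feedback together with a
bound on its probability of failure. The program is infinite dimensional,
and the feedback need not be smooth at the origin. We do not claim that the
rational parametrization of \cite{ppr,vh} reaches the infimum. Example 2
shows that a rational density whose only pole is the origin need not exist,
even for a stable linear system.

\end{document}
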